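\documentclass[11pt]{article}
\usepackage{a4wide,amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\Pmk}{\mathcal{P}^-_{k}}
\newcommand{\Ppk}{\mathcal{P}^+_{k}}
\newcommand{\R}{\mathbb R}
\newcommand{\RN}{\mathbb R^N}
\newcommand{\SN}{\mathcal{S}^N}
\newcommand{\K}{\mathcal K}
\newcommand{\tr}{\operatorname{Tr}}
\newcommand{\av}{\operatorname{av}}
\newcommand{\Sup}{\operatorname{Sup}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\dist}{\operatorname{dist}}

\title{Singular Dirichlet problems for fully nonlinear degenerate elliptic equations in arbitrary bounded domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
We characterize the bounded domains and the weights for which a singular Dirichlet problem is solvable for all degenerate elliptic operators lying between the truncated Laplacians. No convexity or regularity of the domain is assumed. For powers of the distance to the boundary we find the critical exponent, and we compute it for all convex domains and, when the operators have $N-1$ directions of ellipticity, for all smooth domains.
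\end{abstract}

\section{Introduction}

This article is concerned with the question of when the problem
\begin{equation}\label{pb}
\left\{\begin{array}{cl}
F(D^2u)+p(x)u^{-\gamma}=0 & \text{in $\Omega$}\\
u=0 & \text{on $\partial\Omega$}
\end{array}\right.
\end{equation}
has a solution. Here $\gamma>0$, $\Omega\subset\RN$ is a bounded domain, and $p\in C(\Omega)$ is positive. A solution is always a viscosity solution in $C(\overline\Omega)$ which is positive in $\Omega$.

The semilinear theory goes back to \cite{CRT,LM}, and uniformly elliptic fully nonlinear equations are treated in \cite{FQS}. Birindelli and Galise \cite{BG} introduced the following degenerate framework. The map $F$ is continuous on the space $\SN$ of symmetric matrices,
\begin{equation}\label{H1}\tag{H1}
F(X+Y)\geq F(X)\quad\forall X,Y\in\SN,\ Y\geq0,
\end{equation}
and, for a fixed integer $1\le k<N$,
\begin{equation}\label{H2}\tag{H2}
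\Pmk(X)\leq F(X)\leq\Ppk(X)\quad\forall X\in\SN .
\end{equation}
The truncated Laplacians $\Pmk(X)$ and $\Ppk(X)$ are the sums of the $k$ smallest and of the $k$ largest eigenvalues of $X$. In particular $\Ppk(X)$ is the maximum of the traces $\tr_VX$ of $X$ on the $k$-dimensional subspaces $V$. With $\delta(x)=\dist(x,\partial\Omega)$, the model assumption on the weight is
\begin{equation}\label{H3}\tag{H3}
0<p(x)\leq c\,\delta(x)^\beta .
\end{equation}

The main theorem of \cite{BG} gives existence and uniqueness if $\Omega$ is uniformly convex (an intersection of balls of equal radius), $\beta>-1$, and $p$ is also bounded below by a power of $\delta$. In the ball the range $\beta>-1$ is sharp. Beyond uniform convexity, the closest results we know concern $\Ppk(D^2u)=f$ in convex domains. Birindelli, Galise and Ishii \cite{BGI2} proved that the Dirichlet problem is solvable for all bounded continuous $f$ exactly when $\partial\Omega$ has no flat part of dimension $k$. For $k=1$ and suitably restricted $f$, see \cite{BGI1}.

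We give a necessary and sufficient condition for arbitrary $\Omega$ and $p$. It involves two notions.

Let $a\ge0$. We call $\Omega$ \emph{$(k,a)$-convex} if
\begin{equation}\label{kconvex}
\tr_VD^2\phi(z)\leq-a|D\phi(z)|\quad\text{for all $k$-dimensional }V\perp D\phi(z)
\end{equation}
whenever $z\in\partial\Omega$ and $\phi$ is $C^2$ in a ball $B$ centered at $z$, with $\phi(z)=0$, $D\phi(z)\ne0$ and $B\cap\{\phi>0\}\subset\Omega$. When $a=0$ we say \emph{$k$-convex}. Convex domains are $k$-convex. If $\partial\Omega$ is $C^2$, with principal curvatures $\kappa_1\le\dots\le\kappa_{N-1}$, then \eqref{kconvex} means
$$
\K:=\kappa_1+\dots+\kappa_k\geq a\quad\text{on }\partial\Omega,
$$
which for $a=0$ is the notion studied in \cite{HL1}.

By a \emph{disc} we mean a closed ball $D$ of an affine $k$-plane, and $\av_{\partial D}$ is the average over its relative boundary. For $U\subset\Omega$ open and $0\le q\in C(U)$, set $\Theta_0=0$ and
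\begin{equation}\label{T}
\Theta_{n+1}(x)=\sup_D\Big\{\av_{\partial D}\Theta_n+\frac{r^2}{2k}\min_Dq\Big\},\qquad
T(U,q)=\sup_n\sup_U\Theta_n ,
\end{equation}
where $D$ ranges over the discs in $U$ with center $x$, and $r$ is the radius of $D$. Thus $T(U,q)$ measures the weighted time that a walk along discs can spend in $U$. Finally, let $S_h=\{x\in\Omega:\delta(x)<h\}$.

\begin{theorem}\label{th1}
Let $\Omega$ be a bounded domain and let $p\in C(\Omega)$ be positive. The following are equivalent.
\begin{itemize}
\item[i)] Problem \eqref{pb} has a unique solution for every $F$ satisfying \eqref{H1}-\eqref{H2} and every $\gamma>0$.
\item[ii)] Problem \eqref{pb} has a solution for $F=\Ppk$ and some $\gamma>0$.
\item[iii)] $\Omega$ is $k$-convex and $T(S_h,p)\to0$ as $h\to0$.
\end{itemize}
In particular, if $p\to0$ at $\partial\Omega$, then i) holds if and only if $\Omega$ is $k$-convex.
\end{theorem}

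Say that $\beta$ is \emph{admissible} for $\Omega$ if i) holds for every continuous $p$ satisfying \eqref{H3}. Since $T$ is monotone and homogeneous in $q$, it suffices to test $p=\delta^\beta$. Put
$$
\tau(h)=T(S_h,1),\qquad \ell(h)=\sup\{r:\ S_h\text{ contains a disc of radius }r\}.
$$

\begin{theorem}\label{th2}
If $\Omega$ is not $k$-convex, no $\beta$ is admissible. If $\Omega$ is $k$-convex, then:
\begin{itemize}
\item[a)] every $\beta>0$ is admissible, and no $\beta\le-1$ is;
\item[b)] $\beta=0$ is admissible if and only if $\tau(h)\to0$ as $h\to0$;
\item[c)] for $\beta<0$,
$$
\int_0^1h^{\beta-1}\tau(h)\,dh<\infty\ \Longrightarrow\ \beta\text{ is admissible}\ \Longrightarrow\ \lim_{h\to0}h^\beta\tau(h)=0;
$$
\item[d)] if $\Omega$ is convex, $\frac1{2k}\ell(h)^2\le\tau(h)\le6N^2\ell(h)^2$.
\end{itemize}
\end{theorem}

Hence in a $k$-convex domain the admissible exponents form a half-line with endpoint
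\begin{equation}\label{crit}
\beta_*=-\liminf_{h\to0}\frac{\log\tau(h)}{\log h}\in[-1,0],
\end{equation}
and in a convex domain $\tau$ may be replaced by the elementary quantity $\ell^2$. For regular boundaries we can be more explicit, and the endpoint is settled as well.

\begin{theorem}\label{th3}
a) If $\partial\Omega\in C^{2,\epsilon}$ with $0<\epsilon\le1$, then all $\beta>-1$ are admissible if and only if $\K>0$ on $\partial\Omega$.

b) Let $\partial\Omega\in C^\infty$, and define $m\in[2,\infty]$ in either of the following cases.
\begin{itemize}
\item[1.] $\Omega$ is convex, and $m$ is the maximal order to which a defining function of $\Omega$, restricted to an affine $k$-plane, vanishes at a point of $\partial\Omega$.
\item[2.] $k=N-1$, $\K\ge0$, and $m-2$ is the maximal order of vanishing of $\K$ on $\partial\Omega$.
\end{itemize}
If $m<\infty$, then $\beta$ is admissible if and only if $\beta>-2/m$. If $m=\infty$, then $\beta_*=0$. In that case $\beta=0$ is admissible if and only if $\partial\Omega$ contains no disc (case 1), or no nonzero function in $W^{1,2}(\partial\Omega)$ vanishes a.e.\ on $\{\K>0\}$ (case 2).
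\end{theorem}

This covers all smooth domains when $k=1$ or $k=N-1$, hence all smooth domains in dimension $N\le3$. For nonconvex domains and $1<k<N-1$ the critical exponent is given by \eqref{crit}, but we have no general formula for it in terms of derivatives of the boundary.

One would like to close the gap in Theorem \ref{th2} c) with a single condition on $\tau$ or $\ell$. This is impossible, even for convex domains: both implications are optimal. We write $f\asymp g$ if $f/g$ stays between two positive constants for small $h$.

\begin{theorem}\label{th4}
Let $\beta\in(-1,0)$, and let $L$ be smooth and positive for small $h>0$, with $L$, $hL'/L$ and $h^2L''/L$ tending to $0$ as $h\to0$. There is a convex domain with $\ell(h)^2\asymp h^{-\beta}L(h)$ for which $\beta$ is admissible. If $\int_0L(h)\,dh/h=\infty$, there is also one for which $\beta$ is not admissible.
\end{theorem}

The difficulty lies in the supersolution. In \cite{BG} it is an infimum of radial functions on exterior balls, which are no longer available. Our starting point is that in any $k$-convex domain, however irregular, $\delta^{1/k}$ is a supersolution of $\Ppk(D^2u)=0$. For smooth boundaries, related facts are known for $\log\delta$ \cite{HL1} and for suitable defining functions and their powers \cite{Fo,JLY}, and these give the case $\beta>0$ in smooth domains. With $\delta^{1/k}$ we glue supersolutions defined on thinner and thinner strips.

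Several ideas come from elsewhere. Condition iii) is an analogue of Catlin's property (P) \cite{C}, and its relation with a Schr\"odinger operator in Theorem \ref{th3} parallels the work of Fu and Straube \cite{FS} on Hartogs domains. The recursion \eqref{T} is in the spirit of the games of \cite{BR}. Removing the factor $u^{-\gamma}$ by a change of unknown is a classical device, see e.g.\ \cite{LS}.

Section 2 contains examples and the lemmas on supersolutions and on the distance. The four theorems are proved in Section 3. First order terms are considered in Section 4.

\section{Examples and preliminary results}

\subsection{Examples}

Operators satisfying \eqref{H1}-\eqref{H2} are listed in \cite[Section 2]{BG}. Here are some domains.

\medskip\noindent
\textbf{1. Uniformly convex domains}\\
Let $\Omega=\bigcap_{y\in Y}B_R(y)$. A disc in $\Omega$ with center $x$ and radius $r$ satisfies $|x-y|^2+r^2\le R^2$ for all $y\in Y$, so $\delta(x)\ge r^2/(2R)$. Thus $\ell(h)^2\le2Rh$ and all $\beta>-1$ are admissible. This recovers \cite[Theorem 1.1]{BG}, without the lower bound on $p$.

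\medskip\noindent
\textbf{2. Convex domains with flat parts}\\
For convex $\Omega$, we have $\ell(0^+)>0$ if and only if $\partial\Omega$ contains a disc. In one direction take a limit of discs; in the other, contract the boundary disc towards an interior point. So $\beta=0$ is admissible exactly under the condition of \cite{BGI2}. In a polytope the admissible range is $\beta>0$.

\medskip\noindent
\textbf{3. Domains of finite type}\\
Let $\Omega=\{\sum_ix_i^{m_i}<1\}$ with even integers $m_1\ge\dots\ge m_N\ge2$. Every $k$-plane contains, through each of its points, a line on which $x_1,\dots,x_{k-1}$ are constant, so $m\le m_k$. Equality is attained at $(0,\dots,0,1)$. The admissible range is $\beta>-2/m_k$.

\medskip\noindent
\textbf{4. Solid tori}\\
For a torus of revolution in $\R^3$ with radii $R>r$, and $k=2$, we have $\K=\frac{R+2r\cos\vartheta}{r(R+r\cos\vartheta)}$. The admissible range is $\beta>-1$ if $R>2r$ and $\beta>-\frac12$ if $R=2r$. It is empty if $R<2r$.

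\subsection{Preliminary results}

Below, $c$ and $C$ are positive constants which may change from line to line. For $0\le q\in C(U)$, let $\Sup(U,q)$ be the set of locally bounded, lower semicontinuous viscosity supersolutions of $\Ppk(D^2w)+q=0$ in $U$. The first lemma is a simple case of the restriction theorem of \cite{HL2}.

\begin{lemma}\label{mean}
If $w\in\Sup(U,q)$, its restriction to any affine $k$-plane is a viscosity supersolution of $\Delta w+q=0$, and
\begin{equation}\label{mv}
w(x)\ge\av_{\partial D}w+\frac{r^2}{2k}\min_Dq
\end{equation}
for every disc $D\subset U$ with center $x$ and radius $r$. Conversely, a locally bounded lower semicontinuous function which satisfies \eqref{mv} at each $x$ for all small discs belongs to $\Sup(U,q)$.
\end{lemma}

\begin{proof}
Write $x=(x',x'')$, the plane being $\{x''=0\}$. Suppose that $w(\cdot,0)-\psi$ has a strict local minimum at $x_0'$, with $\psi\in C^2$. Then $w-\psi(x')+|x''|^2/\varepsilon$ has local minima at points $x_\varepsilon\to(x_0',0)$. Since $\Ppk\ge\tr_V$, we get $\Delta\psi(x'_\varepsilon)+q(x_\varepsilon)\le0$, and the first claim follows. Consequently $w+\frac1{2k}|\cdot-x|^2\min_Dq$ is superharmonic in $D$, which gives \eqref{mv}. For the converse, apply \eqref{mv} to a test function and use Taylor's formula.
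\end{proof}

It follows that $\Sup(U,q_1)+\Sup(U,q_2)\subset\Sup(U,q_1+q_2)$. Moreover
\begin{equation}\label{dual}
T(U,q)=\inf\Big\{\sup_Uw:\ 0\le w\in\Sup(U,q)\Big\},
\end{equation}
and the infimum is attained when it is finite. Indeed, any such $w$ dominates every $\Theta_n$, by \eqref{mv} and induction. On the other hand, the $\Theta_n$ increase with $n$ and are lower semicontinuous (translate the disc and use Fatou's lemma). By monotone convergence $\Theta=\lim\Theta_n$ satisfies \eqref{mv}.

Taking $w=((\diam\Omega)^2-|x-x_0|^2)/(2k)$ with $x_0\in\Omega$ shows that $\tau$ is bounded. For lower bounds we use the following fact. If $U\subset S_h$ is open, $A>0$ and $\varphi\in C^2(U)\cap C(\overline U)$, then
\begin{equation}\label{lower}
\Ppk(D^2\varphi)\ge-A\text{ in }U,\quad\varphi\le0\text{ on }\partial U\quad\Longrightarrow\quad\max_{\overline U}\varphi\le A\,\tau(h).
\end{equation}
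This holds because, for $A'>A$ and $0\le w\in\Sup(S_h,1)$, the function $A'w-\varphi$ cannot have a negative minimum in $U$.

\begin{lemma}[\textbf{Distance function}]\label{distance}
Let $\Omega$ be $(k,a)$-convex, let $0<\eta\le1/k$, and put $G(t)=\int_0^ts^{\eta-1}e^{-2as/k}ds$. If $\varphi\in C^2$ touches $G(\delta)$ from below at $x_0\in\Omega$, then at $x_0$
$$
|D\varphi|=G'(\delta),\qquad\Ppk(D^2\varphi)\le-\Big(a+\frac{a^2\delta}k\Big)G'(\delta).
$$
In particular $\delta^{1/k}\in\Sup(\Omega,0)$ in every $k$-convex domain.
\end{lemma}

\begin{proof}
Write $\varphi=G(\psi)$, so that $\psi$ touches $\delta$ from below at $x_0$. Let $d=\delta(x_0)=|x_0-z|$ with $z\in\partial\Omega$, and put $\nu=(x_0-z)/d$ and $X=D^2\psi(x_0)$. Since $\psi\le|\cdot-z|$ with equality at $x_0$, we have $D\psi(x_0)=\nu$.

Fix a $k$-dimensional subspace $V$. As $k<N$, there are orthonormal vectors $e_1,\dots,e_k\perp\nu$ and $\theta\in[0,\pi/2]$ such that
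$$
\xi_i=e_i\ \ (i<k),\qquad\xi_k=\cos\theta\,e_k+\sin\theta\,\nu
$$
form a basis of $V$. Given $s>0$, choose a linear map $A$ with $Ae_i=\xi_i/s$, and set
$$
x(y)=x_0+A(y-z),\qquad\phi(y)=\psi(x(y))-|x(y)-y|.
$$
If $y$ is near $z$ and $\phi(y)>0$, then $|x(y)-y|<\delta(x(y))$, so $y\in\Omega$. Also $\phi(z)=0$, $D\phi(z)=\nu$ and
$$
D^2\phi(z)=A^TXA-\frac1d(A-I)^T(I-\nu\otimes\nu)(A-I).
$$
Applying \eqref{kconvex} to the span of $e_1,\dots,e_k$ and multiplying by $ds^2$, we obtain
$$
d\,\tr_VX\le(k-1)(1-s)^2+(\cos\theta-s)^2-ads^2 .
$$
By continuity this holds for all $s\ge0$. Put $\varepsilon=1-\cos\theta$ and take $s=1+(ad-\varepsilon)/k$. Using $s^2\ge2s-1$ and $\varepsilon^2\le\varepsilon\le\sin^2\theta$, we get
$$
\tr_VX\le\frac{k-1}{kd}\varepsilon^2+\frac{2a}k\varepsilon-a-\frac{a^2d}k\le\Big(\frac{k-1}{kd}+\frac{2a}k\Big)\sin^2\theta-a-\frac{a^2d}k .
$$
Finally $\tr_VD^2\varphi(x_0)=G'(d)\tr_VX+G''(d)\sin^2\theta$, and $\frac{G''(d)}{G'(d)}=-\frac{1-\eta}d-\frac{2a}k\le-\frac{k-1}{kd}-\frac{2a}k$.
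\end{proof}

For $k=1$ the lemma says that $\delta$ is concave on segments in $\Omega$, so $1$-convex domains are convex. The next lemma is a converse.

\begin{lemma}\label{necessary}
Let $u\in C(\overline\Omega)$ be positive in $\Omega$, vanish on $\partial\Omega$, and satisfy $\Ppk(D^2u)+a|Du|\le0$ in the viscosity sense. Then $\Omega$ is $(k,a)$-convex.
\end{lemma}

\begin{proof}
Suppose that \eqref{kconvex} fails for some $z$, $\phi$ and $V$. Subtract from $\phi$ a small multiple of $|x-z|^2$, and shrink $B$. We may then assume that $E=\partial B\cap\{\phi\ge0\}$ is a compact subset of $\Omega$, and that for each $x\in\overline B$ there is a $k$-dimensional $V(x)\perp D\phi(x)$ with $\tr_{V(x)}D^2\phi+a|D\phi|>0$.

The set $U=B\cap\{\phi>0\}$ has $z$ on its boundary, so it contains a point where $u<\min_Eu$. Hence, for small $\varepsilon>0$, the function $u-\varepsilon\log\phi$ attains its infimum over $U$ at some $x\in U$. At this point
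$$
0\ge\Ppk(D^2\log\phi)+a|D\log\phi|\ge\phi^{-1}\big(\tr_{V(x)}D^2\phi+a|D\phi|\big)>0,
$$
a contradiction.
\end{proof}

We recall the comparison principle \cite[Theorem 2.1]{BG}. Under \eqref{H1}-\eqref{H2}, if $u$ and $w$ are a positive subsolution and a positive supersolution of the equation in \eqref{pb}, and $\limsup_{x\to\partial\Omega}(u-w)\le0$, then $u\le w$.

\begin{proposition}\label{reduction}
Suppose that $0\le v\in\Sup(\Omega,p)$ tends to $0$ at $\partial\Omega$. Then statement i) of Theorem \ref{th1} holds, and the solution satisfies $u^{1+\gamma}\le(1+\gamma)v$.
\end{proposition}

\begin{proof}
By \eqref{mv}, $v>0$. Set $\overline u=((1+\gamma)v)^{1/(1+\gamma)}$. If $\varphi$ touches $\overline u$ from below, then $\varphi^{1+\gamma}/(1+\gamma)$ touches $v$ from below, and its Hessian is at least $\varphi^\gamma D^2\varphi$. Thus $\Ppk(D^2\varphi)+p\varphi^{-\gamma}\le0$ at the contact point, and $\overline u$ is a supersolution by \eqref{H2}.

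Next take a locally finite cover of $\Omega$ by balls $B_i=B_{r_i}(x_i)\Subset\Omega$. Choose $\varepsilon_i>0$ with $\varepsilon_ir_i^2\le1/i$ and $2k\varepsilon_i(\varepsilon_ir_i^2)^\gamma\le\inf_{B_i}p$. Since $F(-2\varepsilon_iI)=-2k\varepsilon_i$, the function
$$
\underline u=\max_i\,\varepsilon_i(r_i^2-|x-x_i|^2)_+
$$
is a continuous positive subsolution, and it tends to $0$ at $\partial\Omega$. The comparison principle and Perron's method \cite[Theorem 4.1]{CIL} give a unique solution, lying between $\underline u$ and $\overline u$.
\end{proof}

\section{Proofs}

\begin{proof}[Proof of Theorem \ref{th1}]
Clearly i) implies ii). If $u$ is as in ii), then $\Omega$ is $k$-convex by Lemma \ref{necessary}. With $M=\sup_{S_h}u$ we have $M^\gamma u\in\Sup(S_h,p)$, so by \eqref{dual}
\begin{equation}\label{nec}
T(S_h,p)\le\sup_{S_h}u^{1+\gamma}.
\end{equation}
This proves iii).

Now let $\Omega$ be $k$-convex, and fix $\eta\in[1/k,1]$ with $\delta^\eta\in\Sup(\Omega,0)$. By Lemma \ref{distance} we can always take $\eta=1/k$. In a convex domain we can take $\eta=1$. Let $h_0=2^k\diam\Omega$, and let $h_0>h_1>\dots$ tend to $0$. With $\varepsilon_j=2^{-k-1}h_{j+1}$, the open sets
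$$
A_j=\{\varepsilon_j<\delta<2^{-k}h_j\}\subset\Omega,\qquad j\ge0,
$$
cover $\Omega$. Choose $M_j>0$ with $p\le M_j$ on $\{\delta\ge\varepsilon_j\}$, and put $q_j=\min\{p,M_j\}$ and $T_j=T(S_{h_j},q_j)$. Then
\begin{equation}\label{Tj}
0<T_j\le\min\{T(S_{h_j},p),\,M_j\tau(h_j)\}<\infty.
\end{equation}
By \eqref{dual} there is $w_j\in\Sup(S_{h_j},q_j)$ with $0\le w_j\le T_j$. Define
$$
W_j=\min\big\{w_j+4T_j(\delta/h_j)^\eta,\ 3T_j,\ 3T_j(\delta/\varepsilon_j)^\eta\big\}\ \text{ in }S_{h_j},\qquad W_j=3T_j\ \text{ in }\Omega\setminus S_{h_j}.
$$
The first entry is irrelevant where $(\delta/h_j)^\eta>3/4$, so $W_j\in\Sup(\Omega,0)$. In $A_j$ we have $(\delta/h_j)^\eta<1/2$ and $\delta>\varepsilon_j$. There $W_j$ equals the first entry, so $W_j\in\Sup(A_j,p)$.

Suppose that $\sum T_j<\infty$. Then
\begin{equation}\label{v}
v:=\sum_jW_j\le3\sum_jT_j\min\{1,(\delta/\varepsilon_j)^\eta\}
\end{equation}
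is bounded and lower semicontinuous, and it tends to $0$ at $\partial\Omega$. Summing the inequalities \eqref{mv} shows that $v\in\Sup(\Omega,p)$, and Proposition \ref{reduction} gives i). Under iii) we can choose the $h_j$ so that $T(S_{h_j},p)\le2^{-j}$ for $j\ge1$, and then $\sum T_j<\infty$ by \eqref{Tj}.

The last assertion follows from $T(S_h,p)\le\tau(h)\sup_{S_h}p$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th2}]
The first assertion, the case $\beta>0$ and b) are contained in Theorem \ref{th1}.

\smallskip\noindent
\emph{Proof of c).} For $\beta\le0$ we have $T(S_h,\delta^\beta)\ge h^\beta\tau(h)$, which gives the second implication. For the first, take $h_j=2^{-j}h_0$ and $M_j=Ch_j^\beta$ in the preceding proof. Since $\tau$ is nondecreasing,
$$
T_j\le Ch_j^\beta\tau(h_j)\le C\int_{h_j}^{2h_j}h^{\beta-1}\tau(h)\,dh,
$$
and so $\sum T_j<\infty$.

\smallskip\noindent
\emph{End of the proof of a).} By c) it suffices to show that $\tau(h)\ge ch$ for small $h$. Take a ball $B_R\subset\Omega$ touching $\partial\Omega$ at a point $z$, with inner normal $\nu$ there. Let $d=4^{-k}h<R$. Let $D$ be a disc orthogonal to $\nu$, with center $x_1=z+d\nu$ and radius $r=\sqrt{Rd}$. Then $D\subset B_R$.

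Write $\tau=\tau(h)$, take $w\in\Sup(S_h,1)$ with $0\le w\le\tau$, and put
$$
W=w+4\tau(\delta/h)^{1/k}\in\Sup(S_h,1),\qquad\varphi=\tfrac52\tau\big(1-|x-x_1|^2/r^2\big).
$$
Consider $W-\varphi$ on the compact set $D\cap\{(\delta/h)^{1/k}\le3/4\}$. It is negative at $x_1$, because $W(x_1)\le2\tau$. It is nonnegative on $\partial D$ and where $(\delta/h)^{1/k}=3/4$. So it has a local minimum in the plane of $D$, and Lemma \ref{mean} gives $1\le5k\tau/r^2$. Thus $\tau(h)\ge4^{-k}Rh/(5k)$.

\smallskip\noindent
\emph{Proof of d).} The lower bound follows from $\tau(h)\ge\sup\Theta_1$. For the upper bound write $\ell=\ell(h)$, and for $|e|=1$ set
$$
\lambda_e(x)=\max_{y\in\overline\Omega}e\cdot(y-x),\qquad K_e=\{x\in\Omega:\lambda_e(x)<2h\}.
$$
By convexity $\delta=\min_e\lambda_e$. The homothety of ratio $1/2$ centered at a point of $\partial\Omega\cap\{\lambda_e=0\}$ maps $K_e$ into $S_h$. Hence $K_e$ contains no disc of radius larger than $2\ell$.

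By John's theorem \cite{J} there is an ellipsoid $E\subset\overline{K_e}$, with center $x_e$, such that $K_e\subset x_e+N(E-x_e)$. Its semiaxes $a_1\ge\dots\ge a_N$ satisfy $a_k\le2\ell$. Let $P_e$ be the orthogonal projection onto the span of its last $N-k+1$ axes. Then $\frac12|P_e(x-x_e)|^2\le M:=2N^2\ell^2$ in $K_e$. Define
$$
w_e=M-\tfrac12|P_e(x-x_e)|^2+\frac{2M}h\lambda_e\quad\text{in }K_e,\qquad w(x)=\inf\{w_e(x):x\in K_e\}\quad\text{in }S_h .
$$
We have $\Ppk(D^2w_e)=\Ppk(-P_e)=-1$ and $0\le w<3M$, while $w_e\ge3M$ where $\lambda_e\ge3h/2$. Therefore, near any $x_0\in S_h$, the function $w$ is the infimum of the equi-Lipschitz polynomials $w_e$ with $\lambda_e(x_0)<7h/4$. Thus $w\in\Sup(S_h,1)$ and $\tau(h)\le3M$.
\end{proof}

The construction also gives the sharp rate of decay at the boundary.

\begin{corollary}
Let $\Omega$ be convex with $\ell(h)\asymp h^{1/m}$. Assume \eqref{H1}-\eqref{H3}, with $\beta\le0$ and $\sigma:=\beta+2/m\in(0,1)$. Then the solution of \eqref{pb} satisfies $u\le C\delta^{\sigma/(1+\gamma)}$. If $F=\Ppk$ and $p=\delta^\beta$, then $\sup_{S_h}u\asymp h^{\sigma/(1+\gamma)}$.
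\end{corollary}

\begin{proof}
Use \eqref{v} with $\eta=1$, $h_j=2^{-j}h_0$ and $T_j\le Ch_j^\sigma$ to get $v\le C\delta^\sigma$. The lower bound follows from \eqref{nec}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th3}]
Throughout, $h$ is small, $\pi$ is the nearest point projection onto $\Sigma=\partial\Omega$, and $\nu=D\delta$. Near $\Sigma$ we have $D^2\delta\,\nu=0$, and the other eigenvalues of $D^2\delta$ are $-\kappa_i/(1-\kappa_i\delta)$, with $\kappa_i$ evaluated at $\pi(x)$; see \cite[Section 14.6]{GT}.

\smallskip\noindent
\emph{Step 1: a lower bound.} We claim that, if $\Sigma\in C^2$, $z\in\Sigma$ and $n\ge2$ is real, then
\begin{equation}\label{flat}
|\K(y)|\le C|y-z|^{n-2}\ \text{ on }\Sigma\quad\Longrightarrow\quad\tau(h)\ge ch^{2/n}.
\end{equation}
Let $r=h^{1/n}$, $x_0=z+\frac h2\nu(z)$, $U=S_h\cap B_r(x_0)$ and
$$
\varphi=r^2-|x-x_0|^2-\frac{4r^2}{h^2}\Big(\delta-\frac h2\Big)^2 .
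$$
Then $\varphi\le0$ on $\partial U$ and $\varphi(x_0)=r^2$. For $x\in U$, let $V\perp\nu$ be spanned by the first $k$ principal directions at $\pi(x)$. Then $\tr_VD^2\delta=-\K(\pi(x))+O(h)=O(r^{n-2})$. So $\tr_VD^2\varphi\ge-2k-Cr^n/h\ge-C$, and \eqref{lower} proves the claim.

\smallskip\noindent
\emph{Step 2: part a).} Suppose that $a=\min\K>0$ and $\beta>-1$. Apply Lemma \ref{distance} with $\eta=\min\{1/k,1+\beta\}$. Since $G'(\delta)\ge c\delta^\beta$, a multiple of $G(\delta)$ satisfies the hypothesis of Proposition \ref{reduction}. If $\min\K<0$, the domain is not $k$-convex. If $\min\K=0$, then \eqref{flat} applies with $n=2+\epsilon$, and $\beta=-2/(2+\epsilon)$ is not admissible.

\smallskip\noindent
\emph{Step 3: part b), case 1.} Let $\rho$ be the signed distance to $\Sigma$, positive in $\Omega$. Suppose that $\rho$, restricted to a $k$-plane, vanishes at $z$ to order at least $n\ge2$. Then $|\rho|\le h/8$ on the disc of this plane with center $z$ and radius $ch^{1/n}$. The translate of this disc by $\frac h2\nu(z)$ lies in $S_h$, so $\ell(h)\ge ch^{1/n}$.

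If $m<\infty$, then by compactness the Taylor polynomials of degree $m$ of the restrictions of $\rho$ to $k$-planes, at points near $\Sigma$, have norm bounded away from zero. By the equivalence of norms on polynomials, $\max_D|\rho|\ge cr^m$ on every disc near $\Sigma$ of small radius $r$. Thus $\ell(h)\asymp h^{1/m}$. All the assertions now follow from Theorem \ref{th2} and Example 2.

\smallskip\noindent
\emph{Step 4: case 2, reduction to the boundary.} Now $k=N-1$ and $\K\ge0$. Since $\K$ cannot vanish identically on a component of $\Sigma$, the equation
\begin{equation}\label{schr}
-\Delta_\Sigma\psi+\frac{\K}h\psi=1\quad\text{on }\Sigma
\end{equation}
has a unique solution $\psi=\psi_h$, which is smooth and positive. Put $t=t(h)=\max\psi_h$. By the maximum principle $\psi_h$ is nondecreasing in $h$, and $ch\le t\le C$. We claim that
\begin{equation}\label{taut}
\tau(h)\asymp t(h).
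\end{equation}
Schauder estimates on balls of radius $\sqrt h$ give $|D\psi|\le Ct/\sqrt h$ and $|D^2\psi|\le Ct/h$. Let $\Psi=\psi\circ\pi$. Differentiating $D\Psi\cdot\nu=0$ gives $D^2\Psi\,\nu=-D^2\delta\,D\Psi$. Hence in $S_h$, with $\K$ evaluated at $\pi(x)$,
\begin{gather*}
|D^2\Psi|\le Ct/h,\qquad|D^2\Psi\,\nu|\le Ct/\sqrt h,\qquad D^2\Psi\,\nu\cdot\nu=0,\\
\Delta\Psi=-1+\K\Psi/h+O(t),\qquad\Delta\delta=-\K+O(h).
\end{gather*}

For the upper bound let $w=\Psi+tg(\delta/h)$ with $g(s)=2s-s^2/2$, so that $0\le w\le5t/2$. Then $D^2w=Y-th^{-2}\nu\otimes\nu$, where $Y=D^2\Psi+th^{-1}g'D^2\delta$. Since $tg'\ge\Psi$, we have $\tr Y\le-1+Ct$. If $V$ is a hyperplane whose normal $\xi$ is a unit vector making an angle $\theta\in[0,\pi/2]$ with $\nu$, then
$$
\tr_VD^2w=\tr Y-Y\xi\cdot\xi-\frac t{h^2}\sin^2\theta
\le-1+Ct+\frac{Ct}{\sqrt h}\sin\theta-\frac t{2h^2}\sin^2\theta\le-1+C_1t .
$$
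If $C_1t\le1/2$, then \eqref{dual} gives $\tau(h)\le5t$. Otherwise $\tau(h)\le Ct$ because $\tau$ is bounded.

For the lower bound let $\chi$ be smooth and nondecreasing, with $\chi=1$ on $[0,\frac12]$ and $\chi(1)=3$. Put $\varphi=\Psi e^{\delta/h}-t\chi(\delta/h)$. Then $\varphi\le0$ on $\partial S_h$ and $\max\varphi\ge(\sqrt e-1)t$. Moreover
$$
\tr_{\nu^\perp}D^2\varphi=e^{\delta/h}\Big(\Delta\Psi+\frac\Psi h\Delta\delta\Big)-\frac th\chi'\Delta\delta=-e^{\delta/h}+\frac th\chi'\K+O(t)\ge-C.
$$
By \eqref{lower}, this completes the proof of \eqref{taut}.

\smallskip\noindent
\emph{Step 5: case 2, conclusion.} Let $m<\infty$. We show that $t\le Cr^2$ with $r=h^{1/m}$, an estimate of Fefferman--Phong type (cf.\ \cite{Fe}). Take normal coordinates on $\Sigma$ at a maximum point of $\psi$, and dilate them by $1/r$. Then \eqref{schr} reads $-\Delta_r\psi+r^{2-m}\K\psi=r^2$ in $B_2\subset\R^{N-1}$, where the coefficients of $\Delta_r$ converge smoothly to those of $\Delta$ as $r\to0$.

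As in Step 3, Taylor's formula gives a ball $B'\subset B_1$, of radius independent of $h$, on which $r^{2-m}\K\ge c_0>0$. Let $\zeta$ solve $-\Delta_r\zeta+c_0\mathbf 1_{B'}\zeta=0$ in $B_2$, with $\zeta=1$ on $\partial B_2$. By compactness and the strong maximum principle, $\zeta(0)\le1-c$ uniformly for small $r$. By comparison $\psi\le t\zeta+Cr^2(4-|y|^2)$ in $B_2$. At $y=0$ this gives $t\le Cr^2$. Together with \eqref{flat} and \eqref{taut} we get $\tau(h)\asymp h^{2/m}$, and Theorem \ref{th2} applies.

If $m=\infty$, then \eqref{flat} holds for every $n$, so $\beta_*=0$. It remains to decide when $t(h)\to0$. Multiplying \eqref{schr} by $\psi_h$ gives
\begin{equation}\label{energy}
\int_\Sigma|D\psi_h|^2+\frac1h\int_\Sigma\K\psi_h^2=\int_\Sigma\psi_h\le|\Sigma|\,t(h).
\end{equation}
If $0\ne f\in W^{1,2}(\Sigma)$ and $\K f=0$, testing \eqref{schr} with $|f|$ yields $\int|f|\le\|Df\|_2\,(|\Sigma|t(h))^{1/2}$. So $t(h)\not\to0$.

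Suppose that there is no such $f$. By \eqref{energy}, the monotone limit $\psi_0$ of $\psi_h$ lies in $W^{1,2}(\Sigma)$ and satisfies $\K\psi_0=0$. Hence $\psi_0=0$ a.e., and $\psi_h\to0$ in $L^2$. Since $-\Delta_\Sigma\psi_h\le1$, the local maximum principle gives $t(h)\le C(s^{(1-N)/2}\|\psi_h\|_2+s^2)$ for all small $s>0$. Therefore $t(h)\to0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th4}]
Let $s=-\beta\in(0,1)$ and $\omega(h)=h^sL(h)$. As $h\to0$,
\begin{equation}\label{omega}
h\omega'/\omega\to s,\qquad h^2\omega''/\omega\to-s(1-s).
\end{equation}

\noindent
\emph{A domain for which $\beta$ is admissible.} Modify $\omega$ away from $0$ so that it is smooth and positive on $(0,1)$, symmetric about $1/2$, and satisfies $\omega''<0$. Consider the convex domain
$$
\Omega=\{(x',x_N):0<x_N<1,\ |x'|^2<\omega(x_N)\}.
$$
Put $t=\min\{x_N,1-x_N\}$ and $\rho=1-|x'|^2/\omega(x_N)\in(0,1]$. By \eqref{omega} we have $\omega\ge ct$, $|\omega'|\le C\omega/t$ and $|\omega''|\ge c\omega/t^2\ge c/\omega$. Hence
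$$
-D^2\rho\,\xi\cdot\xi=\frac2\omega\Big|\xi'-\frac{\omega'}\omega\xi_Nx'\Big|^2+\frac{|\omega''|}{\omega^2}|x'|^2\xi_N^2\ge\frac c\omega\big(|\xi'|^2+(1-\rho)\xi_N^2\big).
$$
Fix $\sigma\in(0,1-s)$ and let $w=\rho^\sigma+\omega(x_N)$. Distinguishing the cases $\rho\le1/2$ and $\rho>1/2$, we find $D^2w\le-c\rho^{\sigma-1}\omega(t)^{-1}I$.

The function $\omega(x_N)-|x'|^2$ equals $\rho\,\omega(t)$ at $x$, and its gradient is at most $C\omega(t)/t$ within distance $t/2$ of $x$. Therefore $\delta\ge c\rho t$. Since $h^{\sigma-1}\omega(h)$ is decreasing near $0$, we get $\rho^{1-\sigma}\omega(t)\le C\omega(\rho t)\le C\omega(\delta)$. So $w$ is a bounded positive function with
$$
\Ppk(D^2w)\le-c/\omega(\delta).
$$
By \eqref{dual}, $\tau(h)\le C\omega(h)$ and $T(S_h,\delta^\beta)\le C\sup_{(0,h)}L\to0$. Thus $\beta$ is admissible and $\ell(h)^2\le C\omega(h)$. The section $\{x_N=h/2\}$ gives $\ell(h)^2\ge\omega(h/2)\ge\omega(h)/2$.

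\smallskip\noindent
\emph{A domain for which $\beta$ is not admissible.} For small $r$ define $g(r)$ by $\omega(g(r))=r^2$, and put $\kappa(r)=g(r)/r^2$. By \eqref{omega}, $rg'/g\to2/s>2$. So on some interval $(0,r_0]$ the function $\kappa$ is increasing, with $\kappa(0^+)=0$. Extend $\kappa$ as a constant beyond $r_0$, keeping $g=r^2\kappa$. Then $g(2r)\le Cg(r)$ for all $r$.

Let $E\subset[0,1]$ be the ternary Cantor set, and define the strictly convex function $f$ by
$$
f''=\kappa(\dist(\cdot,E)),\qquad f(0)=f'(0)=0.
$$
Every interval of length $r$ contains a subinterval of length $cr$ at distance at least $cr$ from $E$. Hence
\begin{equation}\label{second}
f(t+r)+f(t-r)-2f(t)\ge c\,g(r).
\end{equation}
Write $x=(x_1,z,y,x_N)$ with $z\in\R^{k-1}$ and $y\in\R^{N-k-1}$, and set
$$
\rho=x_N-f(x_1)-|y|^2,\qquad\Omega=\{\rho>0\}\cap B_R(0).
$$
Here $R$ is so large that $\Omega$ contains all points with $y=0$, $|z|\le1$ and $(x_1,x_N)\in Q$, where $Q=\{-1<x_1<2,\ f(x_1)<x_N<f(1)+1\}$.

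We check that $\ell^2\asymp\omega$. Since $f(t)\le g(|t|)/2$, the disc parallel to the $(x_1,z)$-plane with center $(0,0,0,h/2)$ and radius $\sqrt{\omega(h/2)}$ lies in $S_h$. Conversely, let $D\subset\Omega$ be a disc with center $x$ and radius $r$. Then $R-|x|\ge r^2/(2R)$. Also $D$ is parallel to a unit vector $\xi$ whose $z$-component is zero, and $\rho(x\pm r\xi)>0$. If $|\xi_1|+|\xi_y|$ is below a small constant, then $\rho(x)\ge r/2$. Otherwise \eqref{second} gives $\rho(x)\ge cg(r)$. In both cases $\delta(x)\ge c\min\{\rho(x),R-|x|\}\ge cg(r)$, whence $\ell(h)^2\le C\omega(h)$.

Suppose that $\beta$ is admissible. A multiple of the solution for $F=\Ppk$ and $p=\delta^\beta$ is then a bounded continuous function $0\le v\in\Sup(\Omega,\delta^\beta)$. Let $\zeta\ge0$ be smooth, supported in $\{|z|<1\}$ and of integral one, and set
$$
W(x_1,x_N)=\int v(x_1,z,0,x_N)\,\zeta(z)\,dz\quad\text{in }Q .
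$$
If $k=1$, there is no integration. Apply Lemma \ref{mean} to the product of a line and the $z$-space, and note that $\delta\le\rho$. We obtain
\begin{equation}\label{line}
W''\le C-(x_N-f(x_1))^\beta
\end{equation}
in the sense of distributions, along every segment in $Q$ parametrized by arclength.

For an interval $I$ of length $3^{-n}$ in the construction of $E$, let $P_I\in Q$ be the average of $(t,f(t))$ with respect to the Cantor measure on $I$. If $I'$ and $I''$ are the two children of $I$, then $P_I$ is the midpoint of $[P_{I'},P_{I''}]$. This segment has length at least $\frac23|I|$. It lies in the convex hull of the graph of $f$ over $I$, where $x_N-f(x_1)\le|I|^2\max_If''\le g(|I|)$. Since $|I|^2g(|I|)^\beta=L(g(|I|))$, inequality \eqref{line} gives, for large $n$,
$$
W(P_I)\ge\tfrac12\big(W(P_{I'})+W(P_{I''})\big)+\tfrac1{36}L(g(3^{-n})).
$$
Iterating and using that $W$ is bounded, we find $\sum_nL(g(3^{-n}))<\infty$. But $rg'/g\to2/s$ and $hL'/L\to0$, so this series converges only if $\int_0L(h)\,dh/h<\infty$. This is a contradiction.
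\end{proof}

\section{Generalizations}

Lemmas \ref{distance} and \ref{necessary} also apply to
\begin{equation}\label{pbH}
\left\{\begin{array}{cl}
F(D^2u)+H(x,Du)+p(x)u^{-\gamma}=0 & \text{in $\Omega$}\\
u=0 & \text{on $\partial\Omega$}.
\end{array}\right.
\end{equation}
As in \cite[Section 4]{BG}, we assume that $H$ is continuous and that, for some $b>0$ and some modulus of continuity $\mu$,
\begin{equation}\label{H4}\tag{H4}
|H(x,\xi)|\le b|\xi|,\qquad|H(x,\xi)-H(y,\xi)|\le\mu\big(|x-y|(1+|\xi|)\big).
\end{equation}
The comparison principle remains valid under \eqref{H4}, by the standard argument of \cite[Section 3]{CIL}.

\begin{theorem}\label{thH}
Let $\Omega$ be a bounded domain and let $\gamma>0$.
\begin{itemize}
\item[a)] Assume \eqref{H1}-\eqref{H4}, and let $\Omega$ be $(k,a)$-convex. If $a>b$ and $\beta>-1$, or if $a=b$ and $\beta>0$, then \eqref{pbH} has a unique solution.
\item[b)] If $\Omega$ is not $(k,b)$-convex, then \eqref{pbH} with $F=\Ppk$ and $H=b|\xi|$ has no solution, whatever the positive weight $p$.
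\end{itemize}
\end{theorem}

\begin{proof}
Part b) is Lemma \ref{necessary}. For a), Lemma \ref{distance} shows that $v=G(\delta)$ satisfies
$$
\Ppk(D^2v)+b|Dv|\le-\Big(a-b+\frac{a^2\delta}k\Big)G'(\delta)\le-c\,\delta^\beta
$$
in the viscosity sense. Here we take $\eta=\min\{1/k,1+\beta\}$ if $a>b$, and $\eta=\min\{1/k,\beta\}$ if $a=b$.

Now repeat the proof of Proposition \ref{reduction} with a multiple of $v$. The function $\overline u$ is still a supersolution, because the gradient of $\varphi^{1+\gamma}/(1+\gamma)$ is $\varphi^\gamma D\varphi$. The function $\underline u$ is still a subsolution if the $\varepsilon_i$ satisfy $2(k+br_i)\varepsilon_i(\varepsilon_ir_i^2)^\gamma\le\inf_{B_i}p$.
\end{proof}

Thus, for $\beta>0$, solvability throughout this class of equations is equivalent to $(k,b)$-convexity. An intersection of balls of radius $R$ is $(k,k/R)$-convex, so Theorem \ref{thH} contains \cite[Theorem 4.3]{BG}, where $bR<k$ is assumed. When $a=b$ the restriction $\beta>0$ cannot be relaxed, as the ball with $bR=k$ shows \cite[Proposition 4.1]{BG}.

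\end{document}
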